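# A short proof of the Bleiler–Hodgson–Weeks cosmetic surgery theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bleiler, Hodgson and Weeks found a one-cusped hyperbolic 3-manifold with two inequivalent slopes whose fillings are oppositely oriented copies of $L(49,18)$. Their proof uses the Berge–Gabai classification of solid torus surgeries and two computer calculations. We give a short proof by hand that uses no link diagrams and no classification of surgeries. The fillings are read from two seven-letter words. The slopes are inequivalent because $18\not\equiv\pm19 \pmod 7$. Hyperbolicity comes from Thurston's theorem on mapping tori and the primality of $7$.

## 1. Introduction

A *slope* on a torus is an isotopy class of unoriented essential simple closed curves. We write $X(r)$ for the Dehn filling of an oriented 3-manifold $X$ along a slope $r$, oriented compatibly with $X$. The main result of [BHW] is the following.

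**Theorem.** *There is a compact oriented 3-manifold $X$ with torus boundary, and there are slopes $r_{18},r_{19}$ on $\partial X$, such that:*

**(a)** *$X(r_{18})$ and $X(r_{19})$ are oppositely oriented copies of $L(49,18)$;*

**(b)** *no homeomorphism of $X$, orientation preserving or not, takes $r_{18}$ to $r_{19}$;*

**(c)** *the interior of $X$ has a complete hyperbolic metric of finite volume.*

### Previous proofs

In [BHW], $X$ is the exterior of a closed 7-braid in $S^2\times S^1$. Part (a) is deduced from the work of Berge [Be1] and Gabai [Ga] on knots in a solid torus with solid torus surgeries. Parts (b) and (c) are checked with SnapPea. The authors remark, without details, that the Montesinos trick also gives (c).

Later work gives other routes to parts of the theorem.

- Martelli and Petronio [MP] recover the example from their classification of the exceptional fillings of the magic manifold.
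- Ichihara and Jong [IJ] explain the reflection in (a) by a symmetric diagram of a banding of the knot $9_{27}$.
- Matignon [Ma] proves inequivalence of the slopes for hyperbolic knots in lens spaces whose cosmetic surgery preserves a Heegaard solid torus. This gives (b) once the surgeries and hyperbolicity are known.
- Baker, Buck and Lecuona [BBL] classify the non-hyperbolic knots in $S^2\times S^1$ with lens space surgeries, from which (c) can be deduced. They also distinguish knots by the homology classes of their surgery duals.

A computer-free proof can therefore be assembled from [Be1], [BBL] and [Ma], by quoting a general surgery theorem for each part.

### What is new

The example is that of [BHW]. What is new is a complete proof in which each of those surgery theorems is replaced by a short direct argument.

- For (a), one list of eight residues gives two words. Three disc slides then give both solid torus surgeries, and counting letters gives their slopes.
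- Part (b) is a few lines of homology. It is independent of (a) and (c) and needs no information about the symmetry group of $X$.
- For (c), we work directly with the monodromy on the seven-punctured sphere, without computing it.

Several ingredients are borrowed. Straight-line models of 1-bridge braids appear in [GLV] and [Ye]. Viewing a surgery as two 2-handle attachments is Berge's method [Be2], and disc slides go back to Whitehead and Zieschang. Ichihara and Saito [IS, Proposition 4.2], following Boyland, used the primality of 7 to show that this braid is pseudo-Anosov on the *disc*.

Besides textbook topology we use two general theorems, both only for (c).

**Thurston's theorem** [T1, T2, Ot]. *Let $f$ be an orientation-preserving homeomorphism of a finite-type orientable surface of negative Euler characteristic. The mapping torus of $f$ has a complete hyperbolic metric of finite volume unless, after an isotopy, $f$ is periodic or preserves a nonempty finite union of disjoint, essential, non-peripheral simple closed curves.*

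**Kerékjártó's theorem** [CK]. *A periodic orientation-preserving homeomorphism of $S^2$ is conjugate to a rotation.*

The earlier computer-free routes to (c) also rely on Thurston's hyperbolization.

## 2. The knot

Write $S^2=\mathbb C\cup\{\infty\}$ and $S^1=\mathbb R/\mathbb Z$, and think of the $S^1$ direction as vertical. Let $D$ be the closed unit disc. In $S^2\times S^1$ consider the solid tori
$$V=D\times S^1,\qquad W=\{|z|\le2\}\times S^1,\qquad U=\{|z|\ge 2\}\times S^1 .$$

Let $\gamma\subset\partial V$ be the following arc, which is seven eighths of a torus knot:
$$\gamma(t)=\big(e^{2\pi i\cdot 3t/8},\,t\big),\qquad 0\le t\le 7 .$$
Put $\zeta=e^{2\pi i/8}$. Let $\beta$ be the straight chord of $D\times\{0\}$ from $\gamma(7)=(\zeta^5,0)$ to $\gamma(0)=(1,0)$. Define
$$K=\gamma\cup\beta,\qquad E=\text{the exterior of $K$ in }W,\qquad X=E\cup U .$$
Thus $X$ is the exterior of $K$ in $S^2\times S^1$.

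The chord divides $D=D\times\{0\}$ into a disc $D_x$ containing $\zeta,\zeta^2,\zeta^3,\zeta^4$ and a disc $D_y$ containing $\zeta^6,\zeta^7$. At an integer time $t$, the arc $\gamma$ is at $\zeta^{3t}$:

| $t$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $3t \bmod 8$ | 0 | 3 | 6 | 1 | 4 | 7 | 2 | 5 |
| disc crossed | start | $x$ | $y$ | $x$ | $x$ | $y$ | $x$ | end |

### Homology

Let $\mu$ be a meridian of $K$. On $\partial W$, let $\ell=\{2\}\times S^1$ and $m=\{|z|=2\}\times\{0\}$. Embedding $W$ in $S^3$ in the standard way makes $E$ a two-component link exterior with meridians $\ell$ and $\mu$. Hence
$$H_1(E)=\mathbb Z\ell\oplus\mathbb Z\mu .$$

Let $v_x$ and $v_y$ be the upward vertical circles through interior points of $D_x$ and $D_y$. A vertical circle $\{p\}\times S^1$ cobounds a vertical annulus with $\ell$. The algebraic intersection number of this annulus with $K$ is the winding number about $p$ of the projection of $K$ to $\mathbb C$. That projection goes twice around $\partial D$ and then once around $\partial D_x$. So, with $\mu$ suitably oriented,
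$$v_x=\ell+3\mu,\qquad v_y=\ell+2\mu\qquad\text{in }H_1(E).\tag{1}$$

The meridian disc of $W$ at height $1/2$ meets $K$ seven times, always in the same direction. So, with $m$ suitably oriented,
$$m=7\mu\qquad\text{in }H_1(E).\tag{2}$$

Every longitude of $K$ runs seven times around $W$. For $n\in\mathbb Z$, let $r_n$ be the unique longitude with
$$r_n=7\ell+n\mu\qquad\text{in }H_1(E).\tag{3}$$

## 3. Proof of (a): the two fillings

Suppose that two disjoint co-oriented discs, labelled $x$ and $y$, cut a genus two handlebody $H$ into a ball. A simple closed curve on $\partial H$ that crosses them only in the positive direction spells a cyclic word in $x$ and $y$.

**Lemma (disc slide).** *Suppose that $c$ spells $yx^{k_1}\cdots yx^{k_s}$, with $s\geq1$ and all $k_i\ge1$. Then the $x$-disc can be replaced so that the two discs still cut $H$ into a ball and $c$ spells $yx^{k_1-1}\cdots yx^{k_s-1}$.*

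*Proof.* Cut $H$ into a ball $B$. The sphere $\partial B$ contains copies $x^\pm,y^\pm$ of the two discs. Each pair $ab$ of consecutive letters corresponds to an arc of $c$ from $a^+$ to $b^-$.

Let $G$ be the union of $y^+$, $x^-$ and the $yx$ arcs. Let $G'$ be the union of $x^+$, $y^-$ and the $xy$ arcs. These sets are connected and disjoint, so one boundary circle $\delta$ of a thin neighbourhood of $G$ separates them. The only remaining arcs are the $xx$ arcs. Each runs from $G'$ to $G$ and crosses $\delta$ exactly once.

Take as the new $x$-disc a disc in $B$ bounded by $\delta$. It separates $x^+$ from $x^-$. Cutting $H$ along it and the $y$-disc therefore gives two balls glued along the old $x$-disc, which is a ball. A block $x^k$ of the old word contains $k-1$ pairs $xx$, so it becomes $x^{k-1}$. ∎

**Step 1: put $K$ on a handlebody in two ways.** Let $N$ be a thin tubular neighbourhood of $\beta$ in $V$, and put
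$$H=\overline{V\setminus N},\qquad C=\overline{W\setminus H}.$$
Then $H$ is a genus two handlebody, cut into a ball by what remains of $D_x$ and $D_y$. Co-orient these discs upward. The manifold $C$ is the collar $\overline{W\setminus V}\cong T^2\times I$ with the 1-handle $N$ attached.

The two discs divide the tube $N\cap H$ lengthwise into an upper and a lower strip. The arc $\gamma\cap H$ starts on the upper strip at one end of the tube and finishes on the lower strip at the other end. Close it up by an arc that runs along the tube and passes once from the lower strip to the upper one. This arc can cross either $\partial D_x$ or $\partial D_y$. Call the resulting simple closed curves $c_x,c_y\subset\partial H$.

Each curve is isotopic to $K$, by pushing the closing arc radially onto $\beta$ inside $N$. By the table, their cyclic words are
$$c_x:\ \ xyxxyx\cdot x\ \sim\ yx^2yx^3,\qquad\quad c_y:\ \ xyxxyx\cdot y\ \sim\ yx^2yxyx .\tag{4}$$

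**Step 2: find the slopes.** Push a copy of each curve into the interior of $H$, where it misses the isotopy just described. The circles $v_x,v_y$ form the basis of $H_1(H)$ dual to the two discs. Counting letters in (4) and using (1), the two push-offs have classes
$$5v_x+2v_y=7\ell+19\mu,\qquad 4v_x+3v_y=7\ell+18\mu$$
in $H_1(E)$. So the framings that $\partial H$ induces on $c_x$ and $c_y$ are $r_{19}$ and $r_{18}$ respectively.

**Step 3: both surgeries on $W$ give solid tori.** Let $(c,n)$ be $(c_x,19)$ or $(c_y,18)$. A tubular neighbourhood of $c$ meets $\partial H$ in an annulus whose boundary curves have slope $r_n$. After surgery along $r_n$, these two curves bound meridian discs that cut the new solid torus into two 2-handles. Hence
$$E(r_n)=H[c]\cup C[c],$$
where $[c]$ denotes attaching a 2-handle along $c$.

Since $c$ runs exactly once over the 1-handle $N$, the two handles of $C[c]$ cancel. Thus $C[c]\cong T^2\times I$, and $E(r_n)\cong H[c]$.

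Now apply the Lemma to the words (4):
$$yx^2yx^3\ \to\ yxyx^2\ \to\ yyx,\qquad\qquad yx^2yxyx\ \to\ yxyy .$$
In both cases $c$ meets the final $x$-disc exactly once. The 2-handle therefore cancels one of the two 1-handles of $H$, and $E(r_n)$ is a solid torus.

**Step 4: identify the lens spaces.** By (2) and (3), we have $nm+49\ell=7r_n$ in $H_1(E)$. The class $nm+49\ell$ is thus null-homologous in the solid torus $E(r_n)$. It is primitive on $\partial W$, so it is the meridian of $E(r_n)$. The meridian of $U$ is $m$. Hence
$$X(r_n)=U\cup E(r_n)\cong L(49,n),\qquad n=18,19 .$$

Consider the linear homeomorphism of $\partial W$ given by
$$m\mapsto 19m+49\ell,\qquad \ell\mapsto-7m-18\ell .$$
It has determinant $343-342=1$, and it sends $18m+49\ell$ to $-m$. It therefore extends to a homeomorphism $X(r_{18})\to X(r_{19})$ taking $U$ to $E(r_{19})$ and $E(r_{18})$ to $U$. This homeomorphism preserves the orientation of $\partial W$ and exchanges its two sides, so it reverses orientation. ∎

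## 4. Proof of (b): the slopes are inequivalent

Attaching $U$ to $E$ kills $m=7\mu$, so
$$H_1(X)=\mathbb Z\ell\oplus(\mathbb Z/7)\mu .$$
By (3), $\mu$ is the only slope of finite order in $H_1(X)$. Every homeomorphism $h$ of $X$ therefore satisfies $h_*\mu=\pm\mu$.

In $H_1(X;\mathbb Z/7)$ we have $r_n=n\mu$ and $\mu\ne0$. If $h$ took the slope $r_{18}$ to $r_{19}$, we would get $18\equiv\pm19\pmod 7$. But $7$ divides neither $1$ nor $37$. ∎

## 5. Proof of (c): hyperbolicity

The arc $\gamma$ always moves upward. Shorten it slightly at both ends and tilt $\beta$ to join the new endpoints. Then all of $K$ moves upward, and $K$ meets each sphere $S^2\times\{t\}$ in seven points.

So the interior of $X$ is the mapping torus of $f|_{S^2\setminus P}$, where $f$ is an orientation-preserving homeomorphism of $S^2$ preserving a set $P$ of seven points. Since $K$ is connected, $f$ permutes $P$ cyclically. We exclude the two exceptions in Thurston's theorem.

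**Suppose that $f$ preserves a system of essential non-peripheral curves.** An innermost curve bounds an open disc $\Delta\subset S^2$ that is a component of the complement of the system. The images of $\Delta$ under powers of $f$ are pairwise equal or disjoint. They therefore partition $P$ into sets of size $|P\cap\Delta|$. Each side of the curve contains at least two points of $P$, so $2\le|P\cap\Delta|\le5$. This is impossible because $7$ is prime.

**Suppose that $f$ is periodic.** By Kerékjártó's theorem we may take $f$ to be a rotation. It has order $7$, since $P$ is an orbit. Its suspension is a Seifert fibration of $S^2\times S^1$ with two exceptional fibres of order $7$, and $K$ is a regular fibre.

Thus $X$ is Seifert fibred over a disc with two cone points of order $7$, and the fibre on $\partial X$ is a longitude $r_k$. Killing the fibre maps $\pi_1X$ onto $\langle a,b\mid a^7=b^7=1\rangle$, with $\mu$ going to the boundary class $ab$. Since $r_n=r_k+(n-k)\mu$ on $\partial X$, the group $\pi_1X(r_n)$ maps onto
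$$\langle a,b\mid a^7=b^7=(ab)^{d}=1\rangle,\qquad d=|n-k| .$$

Choose $n\in\{18,19\}$ so that $d$ is even. If $d=0$, this group is $\mathbb Z/7*\mathbb Z/7$. If $d\geq2$, it is a hyperbolic triangle group, since $\frac17+\frac17+\frac1d<1$. In both cases it is infinite. But $\pi_1X(r_n)=\mathbb Z/49$ by (a), a contradiction.

Thurston's theorem now gives (c), and the Theorem is proved. ∎

## Appendix: the finiteness statement

The paper [BHW] also proves a finiteness statement, its Theorem 1, to explain why such examples are rare. Its proof is already short. We include essentially that proof for completeness and claim no novelty for it. It is not used above.

**Proposition.** *Let $Y$ be an orientable one-cusped hyperbolic 3-manifold of finite volume. There is a finite set of slopes such that, if $r\ne r'$ lie outside it and $Y(r)\cong Y(r')$, then an orientation-reversing isometry of $Y$ takes $r$ to $r'$. If moreover $Y$ is a knot complement in $S^3$, then the knot is amphicheiral and $r'=-r$.*

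*Proof.* By Thurston's Dehn filling theorem [T3], for all but finitely many slopes the filling is hyperbolic and its core is the unique shortest closed geodesic. For such $r$ and $r'$, Mostow rigidity gives an isometry $Y(r)\to Y(r')$, which must match the cores. It restricts to a homeomorphism of $Y$ taking $r$ to $r'$. By Mostow–Prasad rigidity, some isometry $h$ of $Y$ does the same.

The isometry group of $Y$ is finite, so $h$ acts on $H_1(\partial Y)=\mathbb Z^2$ by a matrix $A$ of finite order. This matrix preserves the rank one kernel of $H_1(\partial Y)\to H_1(Y;\mathbb Q)$, so it is triangular in a suitable basis. If $\det A=1$, then $A$ or $-A$ is unipotent of finite order, which forces $A=\pm I$ and $r=r'$. Hence $h$ reverses orientation.

Every homeomorphism of the exterior of a nontrivial knot in $S^3$ preserves the meridian [GL] and the longitude. In that case $h$ extends over $S^3$, and $r'=-r$. ∎

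## References

[BBL] K. L. Baker, D. Buck, A. G. Lecuona, *Some knots in $S^1\times S^2$ with lens space surgeries*, arXiv:1302.7011.

[Be1] J. Berge, *The knots in $D^2\times S^1$ which have nontrivial Dehn surgeries that yield $D^2\times S^1$*, Topology Appl. 38 (1991), 1–19.

[Be2] J. Berge, *Some knots with surgeries yielding lens spaces*, arXiv:1802.09722.

[BHW] S. A. Bleiler, C. D. Hodgson, J. R. Weeks, *Cosmetic surgery on knots*, Geom. Topol. Monogr. 2 (1999), 23–34.

[CK] A. Constantin, B. Kolev, *The theorem of Kerékjártó on periodic homeomorphisms of the disc and the sphere*, Enseign. Math. 40 (1994), 193–204.

[Ga] D. Gabai, *1-bridge braids in solid tori*, Topology Appl. 37 (1990), 221–235.

[GL] C. McA. Gordon, J. Luecke, *Knots are determined by their complements*, J. Amer. Math. Soc. 2 (1989), 371–415.

[GLV] J. E. Greene, S. Lewallen, F. Vafaee, *(1,1) L-space knots*, arXiv:1610.04810.

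[IJ] K. Ichihara, I. D. Jong, with an appendix by H. Masai, *Cosmetic banding on knots and links*, arXiv:1602.01542.

[IS] K. Ichihara, T. Saito, *Surgical distance between lens spaces*, arXiv:0809.3707.

[Ma] D. Matignon, *Hyperbolic H-knots in non-trivial lens spaces are not determined by their complement*, 2017, HAL hal-01621451.

[MP] B. Martelli, C. Petronio, *Dehn filling of the "magic" 3-manifold*, arXiv:math/0204228.

[Ot] J.-P. Otal, *Le théorème d'hyperbolisation pour les variétés fibrées de dimension 3*, Astérisque 235 (1996).

[T1] W. P. Thurston, *On the geometry and dynamics of diffeomorphisms of surfaces*, Bull. Amer. Math. Soc. 19 (1988), 417–431.

[T2] W. P. Thurston, *Hyperbolic structures on 3-manifolds, II: Surface groups and 3-manifolds which fiber over the circle*, arXiv:math/9801045.

[T3] W. P. Thurston, *The geometry and topology of three-manifolds*, Princeton lecture notes, 1979.

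[Ye] F. Ye, *Constrained knots in lens spaces*, arXiv:2007.04237.
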